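\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\Gsph}{\widehat G_{\mathrm{sph}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of spherical density\\ for real semisimple groups}
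\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{MSC 2020: 22E46, 11F72, 43A90.
Keywords: density hypothesis, Paley--Wiener theorem.}
\endgroup

\begin{abstract}
Let $(\Gamma_N)$ be a tower of cocompact lattices in a real semisimple
group.  Lutsko recently showed that if the tower has the weak injective
radius property, then it satisfies the spherical density hypothesis with the
same parameter.  We give a short proof.  It uses one test function, whose
spherical transform is an explicit exponential sum times a cutoff.  An
elementary bound for the roots of a polynomial shows that this sum is large
at all nontempered unitary parameters at once.  The proof needs no lower
bound for spherical functions and no analysis near Weyl walls, and it gives
the exponent of Weyl's law in the eigenvalue aspect.
\end{abstract}

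\section{Introduction}

Throughout, $G$ is a connected real semisimple Lie group whose center is
finite, $K<G$ is maximal compact, and $d=\dim G/K$.  We are given a cocompact
lattice $\Gamma_1<G$ and subgroups $\Gamma_N<\Gamma_1$ of finite index $V_N$,
which need not be normal.  An irreducible unitary representation $\pi$ occurs
in $L^2(\Gamma_N\backslash G)$ with some multiplicity $m(\pi,\Gamma_N)$.  Its
distance from being tempered is measured by $p(\pi)\in[2,\infty]$, the
infimum of those $p\geq2$ such that all its $K$-finite matrix coefficients
lie in $L^q(G)$ for every $q>p$.

Write $\Gsph$ for the spherical unitary dual.  Let $\Omega$ be a Casimir
operator, normalized to induce a nonnegative Laplacian on $G/K$.  It acts on
$\pi\in\Gsph$ by a scalar $\chi_\pi(\Omega)$, and we put
$\Lambda(\pi)=1+\abs{\chi_\pi(\Omega)}$.  The quantity to be estimated is
\[
 M_{\mathrm{sph}}(L,\Gamma_N,p)
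 =\sum_{\substack{\pi\in\Gsph\\ \Lambda(\pi)\leq L,\ p(\pi)\geq p}}
   m(\pi,\Gamma_N).
\]
Golubev and Kamber conjectured that a bound for it with the Sarnak--Xue
exponent follows from a lattice point count, the weak injective radius
property of Definition~\ref{def:wirp} below \cite[Conjecture~1.7]{GK}.  They
established this in rank one and for non-Archimedean groups.  Lutsko settled
the case of real groups of any rank \cite[Theorem~1.1]{Lutsko}.

We reprove his theorem in the following form.

\begin{theorem}\label{thm:main}
Assume that $(\Gamma_N)$ has the weak injective radius property with
parameter $0<\alpha\leq1$.  Then, for all $N$, all $L\geq0$, and all
$\epsilon>0$,
\begin{equation}\label{eq:weighted}
 \sum_{\substack{\pi\in\Gsph\\ \Lambda(\pi)\leq L}}
   m(\pi,\Gamma_N)\,V_N^{\alpha(1-2/p(\pi))}
 \ll_\epsilon(1+L)^{d/2}\,V_N^{1+\epsilon}.
\end{equation}
In particular, uniformly in $p\geq2$,
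\begin{equation}\label{eq:main}
 M_{\mathrm{sph}}(L,\Gamma_N,p)
 \ll_\epsilon(1+L)^{d/2}\,V_N^{1-\alpha(1-2/p)+\epsilon}.
\end{equation}
The implied constants depend only on $G$, $\Omega$, $\Gamma_1$, $\epsilon$,
and the constants in Definition~\ref{def:wirp}.
\end{theorem}

Lutsko's theorem is \eqref{eq:main} with an unspecified exponent $C(G)$ in
place of $d/2$.  Weyl's law, applied with $N=1$ and $p=2$, shows that $d/2$
cannot be lowered.  The converse implication is \cite[Theorem~1.6]{GK}.

\subsection*{Relation to previous work}

The use of a positive trace to bound multiplicities goes back to DeGeorge and
Wallach \cite{DW} and to Sarnak and Xue \cite{SX}.  Golubev and Kamber
\cite{GK} reduced their conjecture to lower bounds for matrix coefficients.

The only earlier proof of \eqref{eq:main} that we know, that of
\cite{Lutsko}, follows this route.  Its kernels are convolution squares of
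truncated spherical functions, so it requires a lower bound for
$\varphi_\lambda$ that is uniform in $\lambda$.  This is derived from the
expansion of Narayanan, Pasquale, and Pusti at singular parameters
\cite{NPP}, a quantitative independence estimate for exponential
polynomials, and an induction over the strata of a hyperplane arrangement.
The kernels are then summed over a net of parameters, and a local Weyl bound
covers the remaining ranges.  None of these steps occurs here.  We retain
only the routine estimate of the geometric side,
Lemma~\ref{lem:geometric}.

Our tools are old.  The main one is the spherical Paley--Wiener theorem of
Helgason and Gangolli \cite{Helgason,Gangolli}, with the polyhedral supports
considered by Anker \cite{Anker}.  For products of copies of
$\mathrm{SL}_2(\mathbb R)$ and $\mathrm{SL}_2(\mathbb C)$, test functions
defined through their spherical transforms were used to prove density bounds
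by Fr\k{a}czyk, Harcos, Maga, and Mili\'cevi\'c \cite[Section~3.4]{FHMM}.
Cutting off the spectrum by a dilated Paley--Wiener function is standard;
compare \cite{DKV}.  The polyhedral norm that controls $p(\pi)$ is the one in
\cite{LWW}.  Detecting a large number by symmetric functions, as in Tur\'an's
power sum method, is a familiar device for Satake parameters
\cite{MT,Blomer}.  Blomer, Harcos, Maga, and Mili\'cevi\'c use power sums
over the Weyl group to prevent cancellation in a Paley--Wiener function
\cite[Section~6]{BHMM}.  Our contribution is to apply such a device to the
vertices of the unit ball of the length function, in a homogeneous form that
loses nothing in the support.

\subsection*{Proof mechanism}

We prescribe the spherical transform of the test function, rather than the
function itself.  The length $\ell$ in the lattice point count restricts to a
norm on the Cartan subspace $\fa$, whose unit ball is a polytope $P$.  The
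dual norm $\vartheta(\lambda)=2\max_{X\in P}\re\lambda(X)$ is at least
$1-2/p(\pi_\lambda)$.  We construct a Weyl-invariant exponential sum $E_R$,
with frequencies in $2RP$, such that
\[
 \abs{E_R}\ll1\ \text{ on the tempered spectrum},\qquad
 E_R(\lambda)\gg\ee^{R\vartheta(\lambda)}\ \text{ on the unitary spectrum}.
\]
A plain sum of the exponentials attached to the vertices of $P$ may cancel.
But these exponentials are the roots of a monic polynomial with
Weyl-invariant coefficients, and a monic polynomial with a large root has a
large coefficient.  We take $E_R$ to be a sum of even powers of the
coefficients.

After a cutoff in $\lambda$, the Paley--Wiener theorem turns $E_R$ into a
function on $G$ supported where $\ell\leq2R+2$.  The inversion formula, which
sees only tempered parameters, bounds it by essentially $\ee^{-\ell/2}$.  For
$R=\alpha\log V_N+O(1)$ the lattice point count makes its trace
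$O_\epsilon((1+L)^{d/2}V_N^{1+\epsilon})$, and this is \eqref{eq:weighted}.

\section{Preliminaries}

The theorem is trivial for compact $G$, so we take $G$ to be noncompact.

\subsection*{Notation}

Haar measure is scaled so that $\Gamma_1\backslash G$ has volume one.  All
implied constants may depend on $G$, $\Omega$, and $\Gamma_1$.  Let $\fa$ be
a Cartan subspace, of dimension $r$, with Weyl group $W$, positive restricted
roots $\Sigma^+$ of multiplicities $m_\beta$, and open positive chamber
$\fa^+$.  As usual, $2\rho=\sum_{\beta\in\Sigma^+}m_\beta\beta$.  The
invariant form defining $\Omega$ gives Euclidean norms $\norm\cdot$ on $\fa$
and $\fa^*$, and we set $\norm\lambda^2=\norm{\re\lambda}^2+\norm{\im\lambda}^2$
for $\lambda\in\fa^*_{\mathbb C}$.

The length $\ell$ is the $K$-bi-invariant function on $G$ with
$\ell(\exp H)=2\rho(H)$ for $H\in\overline{\fa^+}$.  Equivalently,
\[
 \ell(\exp H)=\abs H_\ell:=\sum_{\beta\in\Sigma^+}m_\beta\abs{\beta(H)}
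 \qquad(H\in\fa).
\]
The roots span $\fa^*$, so $\abs\cdot_\ell$ is a $W$-invariant norm.  Its
closed unit ball $P$ is a convex polytope.  Let $S$ be the set of vertices of
$P$.  It is stable under $W$ and under $X\mapsto-X$.  For
$\lambda\in\fa^*_{\mathbb C}$, put
\[
 \vartheta(\lambda)=2\max_{X\in S}\re\lambda(X)\geq0.
\]
Then $\vartheta$ is $W$-invariant, vanishes on $i\fa^*$, and satisfies
$\re\lambda(H)\leq\frac12\vartheta(\lambda)\abs H_\ell$ for all $H\in\fa$.

\subsection{Spherical functions and integrability}

We use \cite[Chapter~IV]{Helgason} for the basic theory, writing $\lambda$
where that book has $i\lambda$.  Thus
$\varphi_\lambda(g)=\int_K\ee^{(\lambda-\rho)(\mathsf H(gk))}\dd k$, where
$\mathsf H$ is the Iwasawa projection, and $\varphi_\lambda=\varphi_\nu$
exactly when $\nu\in W\lambda$.  If $\re\lambda$ is dominant and
$H\in\overline{\fa^+}$, Harish-Chandra's upper bounds give
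\[
 \abs{\varphi_\lambda(\exp H)}
 \leq\ee^{\re\lambda(H)}\varphi_0(\exp H)
 \ll(1+\norm H)^B\,\ee^{(\re\lambda-\rho)(H)}
\]
for some $B=B(G)$; see \cite[Proposition~7.15]{Knapp}.  Hence, uniformly in
$\lambda\in\fa^*_{\mathbb C}$ and $g\in G$,
\begin{equation}\label{eq:upper}
 \abs{\varphi_\lambda(g)}
 \ll(1+\ell(g))^B\,\ee^{-(1-\vartheta(\lambda))\ell(g)/2}.
\end{equation}

Let $\pi\in\Gsph$ and let $v$ be a $K$-fixed unit vector.  Then
$\langle\pi(g)v,v\rangle=\varphi_\lambda(g)$ for some $\lambda=\lambda_\pi$,
unique up to $W$.  Such a parameter has the two properties
\begin{equation}\label{eq:unitary}
 \overline\lambda\in-W\lambda,
 \qquad
 \norm\lambda^2\leq\norm\rho^2+\Lambda(\pi).
\end{equation}
The first holds because
$\varphi_{\overline\lambda}(g)=\overline{\varphi_\lambda(g)}
=\varphi_\lambda(g^{-1})=\varphi_{-\lambda}(g)$.  For the second,
$\varphi_\lambda$ is bounded, so $\re\lambda$ lies in the convex hull of
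$W\rho$ \cite[Theorem~IV.8.1]{Helgason}.  Thus
$\norm{\re\lambda}\leq\norm\rho$, and
$\chi_\pi(\Omega)=\norm\rho^2-\norm{\re\lambda}^2+\norm{\im\lambda}^2
\geq\norm{\im\lambda}^2$.

We need only the easy half of the known formula for $p(\pi)$.

\begin{lemma}\label{lem:p}
Every $\pi\in\Gsph$ satisfies $1-2/p(\pi)\leq\vartheta(\lambda_\pi)$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_\pi$.  We may assume that $\vartheta(\lambda)<1$.  Let
$q>2/(1-\vartheta(\lambda))$.  Haar measure has density $O(\ee^{2\rho(H)})$
in Cartan coordinates, so \eqref{eq:upper} gives $\varphi_\lambda\in L^q(G)$.
The space $\{\pi(f)v:f\in C_c(G)\}$ is dense, and it is stable under the
projections onto the $K$-isotypic components.  These components have finite
dimension \cite[Theorem~8.1]{Knapp}, so the space contains every $K$-finite
vector.  Each $K$-finite matrix coefficient therefore has the form
\[
 g\longmapsto\int_G\int_G f_1(x)\overline{f_2(y)}\,
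      \varphi_\lambda(y^{-1}gx)\dd x\dd y,
 \qquad f_1,f_2\in C_c(G),
\]
and lies in $L^q(G)$ by Minkowski's inequality.
\end{proof}

\subsection{The Paley--Wiener theorem}

For $F\in C_c^\infty(K\backslash G/K)$, let
$\widehat F(\lambda)=\int_GF(g)\varphi_\lambda(g)\dd g$.  Harish-Chandra's
$\mathbf c$-function satisfies \cite[Proposition~IV.7.2]{Helgason}
\begin{equation}\label{eq:c}
 \abs{\mathbf c(\lambda)}^{-2}\ll(1+\norm\lambda)^{d-r}
 \qquad(\lambda\in i\fa^*).
\end{equation}

\begin{theorem}[Helgason, Gangolli, Anker]\label{thm:PW}
Let $u\in C_c^\infty(\fa)$ be $W$-invariant, and put
$h(\lambda)=\int_\fa u(H)\ee^{\lambda(H)}\dd H$.  Then $h=\widehat F$ for a
unique $F\in C_c^\infty(K\backslash G/K)$, and
\begin{equation}\label{eq:inversion}
 F(g)=c_0\int_{i\fa^*}h(\lambda)\varphi_{-\lambda}(g)
      \abs{\mathbf c(\lambda)}^{-2}\dd\lambda,
\end{equation}
where $c_0>0$ depends only on the choice of measures.  If $u$ is supported in
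$DP$ for some $D>0$, then $F(g)=0$ whenever $\ell(g)>D$.
\end{theorem}

The first assertion is contained in
\cite[Theorems~IV.7.1 and~IV.7.5]{Helgason}.  The support assertion is stated
there for Euclidean balls; for convex sets see \cite{Anker} and also
\cite[Section~3]{AAS}.  The textbook argument applies to $P$ without change.
We recall it, to make clear that it conceals no uniform estimate near walls.

\begin{proof}[Proof of the support assertion]
By continuity it suffices to treat $g=\exp H$ with $H\in\fa^+$ and
$2\rho(H)>D$.  The proof of \cite[Theorem~IV.7.3]{Helgason} rewrites
\eqref{eq:inversion} as
\[
 F(\exp H)=c_0\abs W\sum_\mu\ee^{-(\rho+\mu)(H)}
 \int_{i\fa^*}h(\lambda)\,\ee^{-\lambda(H)}\,
      \frac{a_\mu(-\lambda)}{\mathbf c(\lambda)}\dd\lambda.
\]
Here $\mu$ runs over the nonnegative integer combinations of simple roots,
and the $a_\mu$ are the coefficients of the Harish-Chandra series.  Each
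quotient $a_\mu(-\lambda)/\mathbf c(\lambda)$ is holomorphic and of
polynomial growth on the tube where $\re\lambda$ is dominant.  Shift the
contour to $s\rho+i\fa^*$ with $s>0$.  Since $\rho\leq D/2$ on $DP$,
integration by parts gives
$\abs{h(\lambda)}\ll_{u,A}(1+\norm\lambda)^{-A}\ee^{sD/2}$ on this contour,
for every $A$.  Each integral is thus $O_{u,\mu}(\ee^{s(D/2-\rho(H))})$.
Letting $s\to\infty$ shows that it is zero.
\end{proof}

\subsection{The lattice point count and the trace}

For $s\geq0$, put
\[
 \mathcal N_N(s)=\int_{\Gamma_N\backslash G}
   \#\{\gamma\in\Gamma_N:\ell(x^{-1}\gamma x)\leq s\}\dd x.
\]
We take the hypothesis in the form used in \cite{Lutsko}.

\begin{definition}\label{def:wirp}
Let $0<\alpha\leq1$.  We say that $(\Gamma_N)$ has the \emph{weak injective
radius property with parameter $\alpha$} if, for some $C_0>0$ and every
$\epsilon>0$,
\begin{equation}\label{eq:wirp}
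 \mathcal N_N(s)\ll_\epsilon V_N^{1+\epsilon}\ee^{s/2}
\end{equation}
uniformly in $N$ and in $0\leq s\leq2\alpha\log V_N-C_0$.
\end{definition}

Assume this property from now on, and set
\begin{equation}\label{eq:R}
 R_N=\max\{0,\ \alpha\log V_N-C_0/2-1\}.
\end{equation}
For $F\in C_c^\infty(K\backslash G/K)$, the trace formula for the compact
quotient $\Gamma_N\backslash G$ reads
\begin{equation}\label{eq:trace}
 \sum_{\pi\in\Gsph}m(\pi,\Gamma_N)\widehat F(\lambda_\pi)
 =\int_{\Gamma_N\backslash G}\sum_{\gamma\in\Gamma_N}
     F(x^{-1}\gamma x)\dd x,
\end{equation}
and both sides converge absolutely.  The right-hand side is estimated by
summing over shells, as in \cite{GK,Lutsko}.

\begin{lemma}\label{lem:geometric}
Suppose that $F$ vanishes where $\ell>2R_N+2$ and that
$\abs F\leq A(1+\ell)^B\ee^{-\ell/2}$.  Then \eqref{eq:trace} is
$O_\epsilon(AV_N^{1+\epsilon})$.
\end{lemma}

\begin{proof}
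Put $D=2R_N+2$.  The bound \eqref{eq:wirp} holds for all $0\leq s\leq D$.
If $R_N>0$, this is the hypothesis.  If $R_N=0$, then $D=2$, and the number
of $\gamma\in\Gamma_1$ with $\ell(x^{-1}\gamma x)\leq2$ is bounded uniformly
in $x$, because $\Gamma_1$ is discrete and cocompact; thus
$\mathcal N_N(2)\ll V_N$.  Splitting according to the integer part $j$ of
$\ell(x^{-1}\gamma x)$, we bound the right-hand side of \eqref{eq:trace} by
\[
 A(1+D)^B\sum_{0\leq j\leq D}\ee^{-j/2}\,\mathcal N_N(\min\{j+1,D\})
 \ll_\epsilon A(1+D)^{B+1}V_N^{1+\epsilon/2}.
\]
Since $D\leq2\log V_N+2$, the lemma follows.
\end{proof}

\section{An exponential sum without cancellation}

This section takes the place of the lower bound for spherical functions.
Let $n=\#S$ and $\kappa=n!$.  For $R\geq0$ and
$\lambda\in\fa^*_{\mathbb C}$, put $z_X=\ee^{R\lambda(X)/\kappa}$, and define
$\sigma_1(\lambda),\dots,\sigma_n(\lambda)$ and $E_R(\lambda)$ by
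\begin{equation}\label{eq:E}
 \prod_{X\in S}(T-z_X)=T^n+\sum_{k=1}^n\sigma_k(\lambda)T^{n-k},
 \qquad
 E_R(\lambda)=\sum_{k=1}^n\sigma_k(\lambda)^{2\kappa/k}.
\end{equation}
Each exponent $2\kappa/k$ is an even integer.

\begin{proposition}\label{prop:E}
The function $E_R$ has the following properties.
\begin{enumerate}
\item It is $W$-invariant, and it is a finite linear combination of
      exponentials $\ee^{\lambda(Y)}$ with $Y\in2RP$.
\item On $i\fa^*$ it is bounded in terms of $n$ alone.
\item If $\overline\lambda\in-W\lambda$, then $E_R(\lambda)$ is real and
      $E_R(\lambda)\geq n^{-2\kappa}\ee^{R\vartheta(\lambda)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By construction $E_R$ is a symmetric polynomial in the $z_X$, homogeneous of
degree $2\kappa$, whose coefficients depend only on $n$.  Since $W$ permutes
$S$, it is $W$-invariant.  Each monomial equals $\ee^{\lambda(Y)}$ with
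$Y=(R/\kappa)(X_1+\dots+X_{2\kappa})$ and $X_j\in S$, and $Y\in2RP$ by
convexity.  This proves (1).  For $\lambda\in i\fa^*$ every $z_X$ has modulus
one, which proves (2).

Suppose that $\overline\lambda=-w\lambda$ with $w\in W$.  Then
$\overline{z_X}=z_{-w^{-1}X}$, so complex conjugation permutes the $z_X$.
Hence the $\sigma_k(\lambda)$ are real, and every term of $E_R(\lambda)$ is
nonnegative.  Let $z$ be a root $z_X$ of largest modulus, so that
$\abs z^{2\kappa}=\ee^{R\vartheta(\lambda)}$.  Substituting $T=z$ in
\eqref{eq:E} gives
\[
 1=-\sum_{k=1}^n\sigma_k(\lambda)z^{-k}.
\]
Therefore $\abs{\sigma_k(\lambda)}\geq\abs z^k/n$ for some $k$, and
\[
 E_R(\lambda)\geq\sigma_k(\lambda)^{2\kappa/k}
 \geq n^{-2\kappa}\abs z^{2\kappa}
 =n^{-2\kappa}\ee^{R\vartheta(\lambda)}.\qedhere
\]
\end{proof}

The argument never asks whether the $z_X$ are distinct.  This is why singular
parameters require no separate treatment.

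\section{The positive kernel}

Fix a nonnegative radial function $b\in C_c^\infty(\fa)$ of integral one,
supported in $\{H\in P:\norm H\leq1/3\}$, and put
$\psi(\lambda)=\int_\fa b(H)\ee^{\lambda(H)}\dd H$.  The function $\psi$ is
even and $W$-invariant, and it decays rapidly on $i\fa^*$.  Since
$\overline{\psi(\lambda)}=\psi(\overline\lambda)$, it is real whenever
$\overline\lambda\in-W\lambda$.  Moreover,
\begin{equation}\label{eq:psi}
 \abs{\psi(\lambda)-1}\leq\ee^{1/3}-1<\tfrac12
 \qquad(\norm\lambda\leq1).
\end{equation}

\begin{proposition}\label{prop:kernel}
For $R\geq0$ and $Q\geq1$, there is $F\in C_c^\infty(K\backslash G/K)$ with
\begin{equation}\label{eq:Fhat}
 \widehat F(\lambda)=\psi(\lambda/Q)^2E_R(\lambda).
\end{equation}
It vanishes where $\ell>2R+2$, and $\widehat F(\lambda_\pi)\geq0$ for every
$\pi\in\Gsph$.  Uniformly in $R$ and $Q$,
\begin{align}
 \abs{F(g)}&\ll Q^d(1+\ell(g))^B\ee^{-\ell(g)/2}
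   &&(g\in G),\label{eq:F-upper}\\
 \widehat F(\lambda_\pi)&\gg\ee^{R\vartheta(\lambda_\pi)}
   &&(\pi\in\Gsph,\ \norm{\lambda_\pi}\leq Q).\label{eq:F-lower}
\end{align}
\end{proposition}

\begin{proof}
Put $b_Q(H)=Q^rb(QH)$.  The convolution $b_Q*b_Q$ on $\fa$ is supported in
$2P$ and has Laplace transform $\psi(\lambda/Q)^2$.  By
Proposition~\ref{prop:E}(1), the right-hand side of \eqref{eq:Fhat} is the
Laplace transform of a linear combination $u$ of translates of $b_Q*b_Q$ by
points of $2RP$.  Thus $u$ is smooth and supported in $(2R+2)P$, and it is
$W$-invariant because its transform is.  Theorem~\ref{thm:PW} gives $F$ and
its support.

The positivity and \eqref{eq:F-lower} follow from \eqref{eq:unitary},
Proposition~\ref{prop:E}(3), and the properties of $\psi$ above.  Finally,
insert \eqref{eq:upper} with $\vartheta=0$, the bound \eqref{eq:c}, and
Proposition~\ref{prop:E}(2) into \eqref{eq:inversion}.  This gives
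\[
 \abs{F(g)}\ll(1+\ell(g))^B\ee^{-\ell(g)/2}
   \int_{i\fa^*}\abs{\psi(\lambda/Q)}^2(1+\norm\lambda)^{d-r}\dd\lambda.
\]
The substitution $\lambda\mapsto Q\lambda$ shows that the integral is
$O(Q^d)$.
\end{proof}

\section{Proof of the density theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the function of Proposition~\ref{prop:kernel} with
\[
 R=R_N,\qquad Q=(1+\norm\rho^2+L)^{1/2}.
\]
If $\pi\in\Gsph$ and $\Lambda(\pi)\leq L$, then $\norm{\lambda_\pi}\leq Q$ by
\eqref{eq:unitary}.  Since $0\leq1-2/p(\pi)\leq1$, we obtain from
\eqref{eq:F-lower}, Lemma~\ref{lem:p}, and \eqref{eq:R} that
\[
 \widehat F(\lambda_\pi)\gg\ee^{R_N(1-2/p(\pi))}
 \geq\ee^{-C_0/2-1}\,V_N^{\alpha(1-2/p(\pi))}.
\]
All other terms on the left of \eqref{eq:trace} are nonnegative.  By
\eqref{eq:F-upper} and Lemma~\ref{lem:geometric}, it follows that
\[
 \sum_{\substack{\pi\in\Gsph\\ \Lambda(\pi)\leq L}}
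   m(\pi,\Gamma_N)\,V_N^{\alpha(1-2/p(\pi))}
 \ll_{C_0}\sum_{\pi\in\Gsph}m(\pi,\Gamma_N)\widehat F(\lambda_\pi)
 \ll_\epsilon Q^dV_N^{1+\epsilon}.
\]
This is \eqref{eq:weighted}.  Keeping only the terms with $p(\pi)\geq p$ and
dividing by $V_N^{\alpha(1-2/p)}$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}
A uniform lower bound for spherical functions now follows as a by-product.
Let $\lambda=\lambda_\pi$ and $D\geq2$, and take $F$ with $R=D/2-1$ and
$Q=1+\norm\lambda$.  The Plancherel formula and \eqref{eq:c} give
$\norm F_{L^2(G)}^2\ll Q^d$.  Applying Cauchy--Schwarz to the integral
defining $\widehat F(\lambda)$, and using \eqref{eq:F-lower} and
$\vartheta(\lambda)\leq1$, we get
\[
 \int_{\ell(g)\leq D}\abs{\varphi_\lambda(g)}^2\dd g
 \gg(1+\norm\lambda)^{-d}\,\ee^{D\vartheta(\lambda)}.
\]
\end{remark}

\end{document}
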